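\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Scalar--mean rigidity for parabolically convex domains]{Scalar--mean rigidity for parabolically convex domains and initial data sets without the spin assumption}
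\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X^n,g)$, $n\ge3$, be a compact, connected, oriented Riemannian manifold with boundary $S$, and let $\Phi:S\to\SSS^{n-1}$ be a Lipschitz map of nonzero degree. We prove that if $\Sc_g\ge-n(n-1)$ and $H_S\ge\|d\Phi\|_{\tr}-(n-1)\Phi_n$, then $(X,g)$ is a domain in the upper half-space model of $\HH^n$ which is convex in the Euclidean sense, and $\Phi$ is its Euclidean Gauss map. The manifold need not be spin, and the boundary need not be connected or mean convex. This extends the theorem of Jiang and Wang from geodesic balls to all parabolically convex models, including all horospherically convex domains. The corresponding comparison fails for some geodesically convex models. We also prove the sharp hyperspherical radius inequality, with rigidity, for initial data sets satisfying the dominant energy condition, in every dimension $n\ge3$ and without the spin assumption.
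\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the scalar curvature of a compact manifold prevents its boundary from being both large and strongly mean convex. Sharp forms of this principle compare the boundary with that of a model domain through a map of nonzero degree.

Throughout, $n\ge3$. A \emph{filling} is a smooth, oriented, connected, compact Riemannian manifold $(X^n,g)$ with nonempty boundary $S$. We write $g_S$ for the boundary metric, $\nu$ for the outward unit normal, $A_S=\nabla\nu$ for the second fundamental form, and $H_S=\tr A_S$. The boundary may be disconnected. In that case degrees are summed over its components, and Lipschitz bounds are imposed on each component. The \emph{hyperspherical radius} $\rad(S,g_S)$ is the supremum of all $r$ for which $S$ admits a smooth $1$-Lipschitz map of nonzero degree to $\SSS^{n-1}(r)$.

Confirming a conjecture of Gromov \cite{Gromov}, Jiang and Wang \cite[Theorem 1.1]{JW} proved for fillings with connected boundary that
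\begin{equation}\label{eq:JW}
 \Sc_g\ge-n(n-1),\quad H_S\ge(n-1)\coth R
 \quad\Longrightarrow\quad \rad(S,g_S)\le\sinh R,
\end{equation}
with equality only for the hyperbolic ball of radius $R$. Here the model is a ball, and the hypothesis forces $H_S>n-1$. We remove both restrictions.

We use the half-space model $\HH^n=(\{x_n>0\},x_n^{-2}|dx|^2)$. Domains are compact and connected, with smooth boundary. A domain $\Omega\subset\HH^n$ is \emph{parabolically convex} if it is a convex subset of $\R^n$, and \emph{strictly} so if its Euclidean principal curvatures are positive. Let $\nn=\nn_\Omega:\partial\Omega\to\SSS^{n-1}$ be the outward Euclidean Gauss map. The hyperbolic and Euclidean shape operators are related by
\begin{equation}\label{eq:shape}
 A_{\partial\Omega}=x_nA^{\rm euc}_{\partial\Omega}-\nn_n\,\mathrm{Id}.
\end{equation}
Hence every parabolically convex domain satisfies
\begin{equation}\label{eq:model}
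 H_{\partial\Omega}=\|d\nn\|_{\tr}-(n-1)\nn_n,
\end{equation}
where $\|\cdot\|_{\tr}$ is the sum of the singular values, computed with the hyperbolic metric on $\partial\Omega$. Our main theorem says that the corresponding inequality has no other solutions.

\begin{theorem}\label{thm:main}
Let $(X^n,g)$ be a filling, and let $\Phi=(\Phi_1,\dots,\Phi_n):S\to\SSS^{n-1}$ be a Lipschitz map of nonzero degree. Suppose that
\begin{equation}\label{eq:main}
 \Sc_g\ge-n(n-1)\quad\text{in }X,\qquad
 H_S\ge\|d\Phi\|_{\tr}-(n-1)\Phi_n\quad\text{a.e. on }S.
\end{equation}
Then there is an isometry $I$ from $(X,g)$ onto a parabolically convex domain $\Omega\subset\HH^n$ such that $\Phi=\nn_\Omega\circ I|_S$.
\end{theorem}

Composing a boundary map with the Gauss map of a model gives the following comparison.

\begin{corollary}\label{cor:model}
Let $\Omega\subset\HH^n$ be parabolically convex, let $(X^n,g)$ be a filling, and let $F:S\to\partial\Omega$ be a $1$-Lipschitz map of nonzero degree. Suppose that
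$$
 \Sc_g\ge-n(n-1),\qquad H_S\ge H_{\partial\Omega}\circ F.
$$
Then $H_S=H_{\partial\Omega}\circ F$, and $(X,g)$ is isometric to a parabolically convex domain. If $\Omega$ is strictly parabolically convex, or if $\Omega$ is horospherically convex (that is, $A_{\partial\Omega}\ge\mathrm{Id}$), then $F$ extends to an isometry $X\to\Omega$.
\end{corollary}

By the Arzel\`a--Ascoli theorem, the hyperspherical radius is attained by a Lipschitz map. Thus the case of a geodesic ball gives \eqref{eq:JW}, its equality case, and \cite[Corollary 1.2]{JW}. Other models can have $H_{\partial\Omega}$ as small as $-(n-1)$.

The last assertion of the corollary needs some strictness. Indeed, one can lengthen a horizontal cylindrical part of $\Omega$ and let $F$ compress it again. Moreover, ordinary hyperbolic convexity is not enough even for the first assertion.

\begin{proposition}\label{prop:fail}
For every $n\ge3$ there are a geodesically convex domain $\Omega\subset\HH^n$ with $A_{\partial\Omega}>0$ and a metric $g$ on $\Omega$ such that $\Sc_g>-n(n-1)$, and such that the boundary metric and the boundary mean curvature of $g$ are everywhere strictly larger than the hyperbolic ones.
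\end{proposition}

The proof of Theorem \ref{thm:main} gives its Euclidean counterpart at the same time.

\begin{theorem}\label{thm:euclid}
Let $(X^n,g)$ be a filling, and let $\Phi:S\to\SSS^{n-1}$ be Lipschitz with nonzero degree. If $\Sc_g\ge0$ and $H_S\ge\|d\Phi\|_{\tr}$ a.e., then there is an isometry $I$ from $(X,g)$ onto a convex domain $\Omega\subset\R^n$ such that $\Phi=\nn_\Omega\circ I|_S$.
\end{theorem}

We also extend \eqref{eq:JW} in a second direction. For a smooth symmetric $2$-tensor $k$ on $X$, set
$$
 2\mu=\Sc_g+(\tr_gk)^2-|k|_g^2,\qquad J=\diver_gk-d\tr_gk.
$$
The \emph{dominant energy condition} is $\mu\ge|J|_g$. For $k=g$ it reads $\Sc_g\ge-n(n-1)$.

\begin{theorem}\label{thm:ids}
Let $(X^n,g)$ be a filling. Suppose that $(g,k)$ satisfies the dominant energy condition and $H_S>|\tr_Sk|$, and put $\mathcal H=\sqrt{H_S^2-(\tr_Sk)^2}$.

If $\Phi:S\to\SSS^{n-1}$ is Lipschitz with nonzero degree and $\mathcal H\ge\|d\Phi\|_{\tr}$ a.e., then there is an isometric embedding $(u,I):X\to\R^{1,n}$ with second fundamental form $k$, where $u|_S=0$, $I$ is a diffeomorphism onto a convex domain $\Omega\subset\R^n$, and $\Phi=\nn_\Omega\circ I|_S$. Consequently,
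\begin{equation}\label{eq:ids-radius}
 \min_S\mathcal H\le\frac{n-1}{\rad(S,g_S)},
\end{equation}
with equality if and only if such an embedding exists with $\Omega$ a round ball.
\end{theorem}

For spin fillings, these problems have been studied with Dirac operators. The spin case of \eqref{eq:JW} and its rigidity are in Brendle, Tsiamis, and Wang \cite{BTW} and Ammann and Lockman \cite{AL}. Brendle \cite{Brendle} compared $H_S$ with the trace norm of a sphere-valued map in his work on Euclidean polytopes. Chai and Wan \cite{CW1,CW2} carried this method to the half-space model, and the boundary expression in \eqref{eq:main} appears in their work. Sun \cite{Sun} proved comparison and rigidity for spin fillings with parabolically convex models. For initial data sets, the spin case of \eqref{eq:ids-radius} is due to Raulot \cite{Raulot} for $n\le7$ and to Chow \cite{Chow1}, who also treats rigidity. Thus the form of our inequalities comes from the spin theory.

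Without spinors, capillary hypersurfaces were used for hyperbolic polyhedra by Li \cite{Li} and by Chai and Wang \cite{ChaiWang}, and for smooth domains in low dimensions by Wang, Wang, and Zhu \cite{WWZ} and by Ko and Yao \cite{KY}. Wang, Wang, Xie, and Zhu \cite{WWXZ} proved the strict Euclidean trace norm obstruction in all dimensions, as well as rigidity for smooth maps to strictly convex Euclidean hypersurfaces. Lu \cite{Lu} treated hyperbolic balls for $n\le5$, independently of \cite{JW}. Both \cite{JW} and \cite{Lu} solve the Dirichlet problem for the Jang equation, which requires $H_S>n-1$. To our knowledge, balls were the only smooth compact hyperbolic models for which the comparison was known in all dimensions without the spin assumption.

\subsection*{Outline of the proof.}
Like \cite{JW}, we rely on the weighted obstruction of \cite{WWXZ}, recalled as Theorem \ref{thm:WWXZ}. We solve the Jang equation with a capillary boundary condition whose angle is essentially the polar angle of $\Phi$. If the inequalities in \eqref{eq:main} are strict, the solution stays finite near the preimage of one pole and drops to $-\infty$ near the preimage of the other. Its height can therefore replace the polar angle. This gives a map of the same degree on the boundary of a complete graph, contradicting Theorem \ref{thm:WWXZ}.

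In the borderline case, no first order deformation can make both inequalities strict. A separation argument then produces a positive static potential $V$. We solve Neumann problems weighted by $V$, with the components of $\Phi$ as data. A Reilly type identity shows that the solutions are half-space coordinates on $X$. For Theorem \ref{thm:ids}, we apply the obstruction to regularized Jang graphs and pass to the limit in $H^1$, which avoids any analysis of their blow-up sets.

\subsection*{Organization of the paper.}
Section \ref{sec:prelim} contains the tools taken from earlier work. Section \ref{sec:jang} solves the capillary Jang problem, and Section \ref{sec:obstruction} proves the obstruction. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:euclid}, Corollary \ref{cor:model}, and Proposition \ref{prop:fail}. Section \ref{sec:ids} proves Theorem \ref{thm:ids}.

\section{Preliminaries}\label{sec:prelim}

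From now on $m=n-1$, $D_\Phi=\|d\Phi\|_{\tr}$, and $s$ denotes the distance to $S$. By mollification and radial projection, a Lipschitz map $\Phi:S\to\SSS^m$ is a limit, uniformly and in $W^{1,n}$, of smooth maps $\Phi_j$ of the same degree. In particular $D_{\Phi_j}\to D_\Phi$ in $L^n(S)$.

For $Y\in T_xS$ with $|Y|\le1$, put $C_Y=(\mathrm{Id}-Y\otimes Y)^{1/2}$. Part (ii) below extends \cite[Lemma 2.1]{JW}, which is the case $|Y|=1$.

\begin{lemma}\label{lem:trace}
\textup{(i)} If $B\ge0$ is symmetric and $C$ is linear, then
$\|BC\|_{\tr}\le\frac12\tr B+\frac12\tr(BCC^*)$.

\textup{(ii)} Let $e\in\SSS^m$. Away from $\Phi^{-1}(\pm e)$, write a smooth map $\Phi:S\to\SSS^m$ as $\Phi=(\cos\theta)e+(\sin\theta)G$, where $0<\theta<\pi$ and $G\perp e$. Then, for $|Y|\le1$,
$$
 D_\Phi\ge|d\theta(Y)|+(\sin\theta)\|dG\,C_Y\|_{\tr}.
$$
\end{lemma}

\begin{proof}
Part (i) follows from $\|BC\|_{\tr}\le|B^{1/2}|\,|B^{1/2}C|$, with Hilbert--Schmidt norms on the right.

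For (ii), write $d\Phi=d\theta\otimes\partial_\theta+(\sin\theta)dG$. By duality, there is a contraction $O:T_xS\to T_G\SSS^{m-1}$ with $\ip{dG\,C_Y}{O}=\|dG\,C_Y\|_{\tr}$. The maps $Q_\pm U=OC_YU\pm\ip YU\partial_\theta$ are contractions, since $|C_YU|^2+\ip YU^2=|U|^2$. Now use $D_\Phi\ge\ip{d\Phi}{Q_\pm}$.
\end{proof}

The next statement is \cite[Theorem 3.3]{WWXZ}, with the hypotheses under which it is applied in \cite[proof of Theorem 3.1]{JW}. The coefficient of $|df|^2$ is there a constant greater than $(n-1)/n$; we only need the value $1$.

\begin{theorem}[Wang--Wang--Xie--Zhu]\label{thm:WWXZ}
Let $(M^n,g)$ be complete, connected and oriented, with possibly noncompact boundary. Let $\Psi:\partial M\to\SSS^m$ be smooth and equal to $-e$ outside a compact set, and assume that every component of $\Psi^{-1}(\pm e)$ has nonempty interior. If there are $f\in C^\infty(M)$ and $\delta>0$ with
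$$
 \Sc_g-2\Delta f-|df|^2\ge\delta\quad\text{on }M,\qquad
 H_{\partial M}+\nu f\ge D_\Psi+\delta\quad\text{on }\partial M,
$$
then $\deg\Psi=0$. The degree is computed at a regular value other than $-e$.
\end{theorem}

\begin{corollary}\label{cor:q}
In Theorem \ref{thm:WWXZ}, the two inequalities may be replaced by
$$
 \Sc_g-2|q|^2+2\diver q\ge\delta,\qquad H_{\partial M}-q(\nu)\ge D_\Psi+\delta,
$$
where $q$ is a smooth one-form.
\end{corollary}

\begin{proof}
We use the usual exhaustion argument; compare \cite[Corollary 3.5]{JW}. For $v\in C_c^\infty(M)$, not necessarily zero on $\partial M$,
$$
 \int_M\bigl(|dv|^2+(|q|^2-\diver q)v^2\bigr)+\int_{\partial M}q(\nu)v^2=\int_M|dv+vq|^2\ge0.
$$
Exhaust $M$ by connected, relatively compact, relatively open sets $M_j$. Minimize the Rayleigh quotient of this form on the $H^1$-closure of $C_c^\infty(M_j)$. The minima decrease to some $\ell\ge0$, and the nonnegative minimizers are smooth and positive on $M_j$. Normalize them at one point. By the Harnack inequality and Schauder estimates, which hold up to a boundary with a Robin condition, a subsequence converges to a smooth $\psi>0$ with
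$$
 -\Delta\psi+(|q|^2-\diver q)\psi=\ell\psi,\qquad \nu\psi=-q(\nu)\psi.
$$
Then $f=\log\psi$ satisfies $\Sc_g-2\Delta f-2|df|^2\ge\delta$ and $\nu f=-q(\nu)$.
\end{proof}

We next fix notation for Jang graphs. Let $k$ be a symmetric $2$-tensor, and let $u$ be smooth on a relatively open subset of $X$. Set
$$
 W=\sqrt{1+|du|^2},\quad Z=Z_u=\frac{\nabla u}W,\quad \bar g=g+du^2,\quad A=\frac{\Hess_gu}W,\quad q=(A-k)(Z,\cdot).
$$
Since $\bar g^{-1}=g^{-1}-Z\otimes Z$, the Jang operator is
$$
 \cJ(u)=\tr_{\bar g}(A-k)=\diver_gZ-\tr_gk+k(Z,Z).
$$
On $S$, define $\theta\in(0,\pi)$ and $Y\in TS$ by $Z=(\cos\theta)\nu+(\sin\theta)Y$. Then $Y=\nabla^Su/\sqrt{1+|\nabla^Su|^2}$, and $C_Y$ is an isometry from $(T_xS,g)$ to $(T_xS,\bar g)$. The outward $\bar g$-unit normal $\eta$ satisfies
\begin{equation}\label{eq:eta}
 \eta=\frac{\nu-(\cos\theta)Z}{\sin\theta}=(\sin\theta)\nu-(\cos\theta)Y,\qquad \eta u=\frac{\cot\theta}W.
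\end{equation}
Let $\bar H$ be the mean curvature of $S$ for $\bar g$.

\begin{lemma}\label{lem:identities}
With $\Theta=\cJ(u)$, we have
\begin{equation}\label{eq:SY}
 \Sc_{\bar g}-2|q|_{\bar g}^2+2\diver_{\bar g}q
 =2(\mu-J(Z))+|A-k|_{\bar g}^2+\Theta^2+2\Theta\tr_gk+2Z\Theta.
\end{equation}
On $S$, for every tangent vector $U$,
\begin{align}
 A(U,\eta)&=-U\theta-A_S(U,Y),\label{eq:mixed}\\
 (\sin\theta)\bigl(\bar H-q(\eta)\bigr)&=H_S+Y\theta-(\cos\theta)(\Theta+\tr_Sk)+(\sin\theta)k(Y,\nu).\label{eq:boundary}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:SY} is the Schoen--Yau identity \cite{SY} for an arbitrary graph; see \cite[Section 6, Identity 9]{BK}. Equation \eqref{eq:boundary} is a form of an identity of Wang and Yau \cite{WY}; see also \cite[Lemma 2.3]{Chow2}. We verify the boundary formulas in our notation.

Differentiate $\cos\theta=\ip Z\nu$ along $U$ and use $\ip{\nabla_UZ}\nu=A(U,\nu-(\cos\theta)Z)$. This gives \eqref{eq:mixed}. Let $\overline{\tr}$ denote the $\bar g$-trace over $TS$. The connections are related by $\bar\nabla=\nabla+A\otimes Z$, so
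$$
 (\sin\theta)\bar H=H_S-A_S(Y,Y)-(\cos\theta)\overline{\tr}A.
$$
Since $(\sin\theta)Z=(\cos\theta)\eta+Y$,
$$
 (\sin\theta)q(\eta)=(\cos\theta)\bigl(\Theta-\overline{\tr}(A-k)\bigr)+(A-k)(Y,\eta).
$$
Subtract, and insert \eqref{eq:eta}, \eqref{eq:mixed} and $\overline{\tr}\,k=\tr_Sk-k(Y,Y)$.
\end{proof}

Two elementary observations will provide barriers. First, at a local minimum of $u_1-u_2$,
\begin{equation}\label{eq:touch}
 \cJ(u_1)\ge\cJ(u_2)\ \text{ if the point is interior},\qquad
 \ip{Z_{u_1}}\nu\le\ip{Z_{u_2}}\nu\ \text{ if it lies on }S.
\end{equation}
Second, let $\zeta\ge0$ be a smooth function on a relatively open set, with $d\zeta\ne0$ and $\{\zeta\le c\}$ compact. On $\{\zeta<c\}$ put
\begin{equation}\label{eq:beta}
 \beta=\Lambda\log(1-\zeta/c)\le0,\qquad\text{so that}\qquad
 Z_\beta=\frac{-\nabla\zeta}{\sqrt{|d\zeta|^2+(c-\zeta)^2/\Lambda^2}}.
\end{equation}
As $\Lambda\to\infty$, $Z_\beta$ converges in $C^1$ to $N_\zeta=-\nabla\zeta/|d\zeta|$. Hence, uniformly on $\{\zeta<c\}$,
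\begin{equation}\label{eq:barrier}
 \pm\cJ(\pm\beta)\longrightarrow\diver N_\zeta\mp\bigl(\tr_gk-k(N_\zeta,N_\zeta)\bigr).
\end{equation}

\section{A capillary Jang graph}\label{sec:jang}

In this section $(X,g)$ is a filling and $k=\lambda g$, where $\lambda\ge0$ is a smooth function. No condition is imposed on $H_S$. Fix $0<\eps<\pi/2$ and a smooth function $\vartheta:S\times\R\to[\eps,\pi-\eps]$ such that
\begin{equation}\label{eq:vartheta}
 \partial_t\vartheta\ge0,\qquad \partial_t\vartheta=0\ \text{ for }t\notin[0,1],\qquad \vartheta(\cdot,1)>\pi/2.
\end{equation}

\begin{proposition}\label{prop:jang}
For each $0<\tau\le1$ there is a smooth solution $u_\tau$ of
\begin{equation}\label{eq:cap}
 \cJ(u_\tau)=\tau u_\tau\quad\text{in }X,\qquad \ip{Z_{u_\tau}}\nu=\cos\vartheta(x,u_\tau)\quad\text{on }S.
\end{equation}
Along a sequence $\tau\to0$, these solutions converge pointwise to a continuous function $u:X\to[-\infty,1]$. On $\Gamma=\{u>-\infty\}$ the convergence is locally smooth up to $S$, and $\cJ(u)=0$. Every component of $(\Gamma,g+du^2)$ is complete.
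\end{proposition}

\begin{proof}
The main point is a gradient bound depending only on the height. We use the maximum principle method for capillary problems; compare Korevaar \cite{Korevaar}. In Steps 1--4, $u$ is a smooth solution of \eqref{eq:cap}, and the constants are independent of $\tau$. Fix $\rho\in C^\infty(X)$ with $\rho=0$ and $\nu\rho=-1$ on $S$.

\medskip\noindent\textbf{Step 1: Height bounds.}
At an interior maximum of $u$ we have $\tau u\le-n\lambda\le0$. At a boundary maximum we have $\cos\vartheta(x,u)\ge0$, so $u<1$.

Choose $\Lambda>0$ with $\Lambda/\sqrt{1+\Lambda^2}>\cos\eps$. By \eqref{eq:touch}, a minimum point of $u-\Lambda\rho$ is interior, and $\tau u\ge\cJ(\Lambda\rho)$ there. Therefore
\begin{equation}\label{eq:height}
 -C/\tau\le u\le1.
\end{equation}

\medskip\noindent\textbf{Step 2: The test function.}
Extend $\cos\vartheta(x,t)\,\nu$ to a horizontal vector field $\Xi$ on $X\times\R$, bounded in $C^2$, with $|\Xi|\le\cos\eps$. On the graph of $u$, set
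$$
 w=W^{-1},\qquad N=Z-w\partial_t,\qquad T=\bar\nabla u=\partial_t+wN,\qquad p=1-\ip N\Xi.
$$
Thus $1-\cos\eps\le p\le2$ and $|T|^2=1-w^2$. In this step and in Step 4, norms and Laplacians refer to $\bar g$. The mean curvature of the graph is $H=\tr_{\bar g}A=\tau u+\lambda(m+w^2)$. Differentiating $w=-\ip N{\partial_t}$ and $p$, and using the Codazzi equation, we obtain
\begin{align*}
 dw&=-A(\cdot,T),& \Delta w&=-T(H)-\bigl(|A|^2+\Ric_g(Z,Z)\bigr)w,\\
 dp&=-A(\cdot,\Xi^\top)+O(1),& \Delta p&=-\Xi^\top(H)+(1-p)|A|^2+O(1+|A|),
\end{align*}
where $\Xi^\top$ is the part of $\Xi$ tangent to the graph. Now
$$
 dH=\tau\,du+(m+w^2)d\lambda+2\lambda w\,dw,\qquad T(\lambda)=wZ(\lambda).
$$
So $|dH|\le C(1+|A|)$ and $T(H)\ge-Cw(1+|A|)$. It follows that
\begin{equation}\label{eq:pw}
 \frac{\Delta p}p-\frac{\Delta w}w\ge\frac{|A|^2}p-C(1+|A|)\ge\frac12|A|^2-C(1+|A|).
\end{equation}

Consider
$$
 \mathcal F=\log(pW)+\phi,\qquad \phi=Ku+L\rho.
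$$
We will choose first $L>0$ and then $K\ge2$ so that $W<K$ at every maximum point of $\mathcal F$. In Steps 3 and 4, suppose that $Kw\le1$ at a maximum point.

\medskip\noindent\textbf{Step 3: The point is not on the boundary.}
We have $pW=W-du(\Xi)$, and $Z-\Xi=(\sin\theta)Y$ on $S$. Hence
$$
 \eta(pW)=W(\sin\theta)A(Y,\eta)+O(W).
$$
The boundary condition says that $\theta=\vartheta(x,u)$. Since $\partial_t\vartheta\ge0$ and $du(Y)\ge0$,
\begin{equation}\label{eq:Ytheta}
 Y\theta\ge d_x\vartheta(Y).
\end{equation}
Thus \eqref{eq:mixed} gives $A(Y,\eta)\le C$. By \eqref{eq:eta}, $K\eta u\le\cot\eps$ and $\eta\rho\le-\sin\eps$. Therefore $\eta\mathcal F\le C-L\sin\eps$, with $C$ independent of $K$ and $L$. Fix $L$ so that this is negative. The maximum point is then not on $S$.

\medskip\noindent\textbf{Step 4: The point is not interior.}
Constants may now depend on $L$, but not on $K$. At an interior maximum, $d\log w=d\log p+d\phi$, and so
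\begin{equation}\label{eq:max}
 0\ge\Delta\mathcal F=\frac{\Delta p}p-\frac{\Delta w}w+|d\phi|^2+2\ip{d\log p}{d\phi}+\Delta\phi.
\end{equation}
We have $|d\phi|^2\ge\frac34K^2-CK$. Since $\Delta u=wH$ and $Kw\le1$, we also have $|\Delta\phi|\le C(1+|A|)$.

To estimate the cross term, note that $|dp|\le C(1+|A|)$. The first order condition then gives $K|dw|\le C(K+|A|)$. By the symmetry of $A$,
$$
 T(p)=dw(\Xi^\top)+O(1).
$$
Consequently,
$$
 |\ip{dp}{d\phi}|\le K|T(p)|+C|dp|\le C(K+|A|).
$$
Inserting these bounds and \eqref{eq:pw} in \eqref{eq:max} yields
$$
 0\ge\tfrac12|A|^2+\tfrac34K^2-C(K+|A|),
$$
which is impossible if $K$ is large. Fix such a $K$. Then $W<K$ and $u\le1$ at a maximum point of $\mathcal F$, and hence
\begin{equation}\label{eq:gradient}
 W\le Ce^{-Ku}\quad\text{on }X.
\end{equation}

\medskip\noindent\textbf{Step 5: Existence and passage to the limit.}
Where $u$ and $du$ are bounded, \eqref{eq:cap} is a uniformly elliptic equation in divergence form with a conormal boundary condition. The local $C^{1,\alpha}$ estimates for such problems \cite[Chapter 10]{LU} and Schauder theory then bound all derivatives, up to the boundary.

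Fix $\tau$, and replace $(\lambda,\vartheta)$ by $(r\lambda,\frac\pi2+r(\vartheta-\frac\pi2))$ with $0\le r\le1$. For $r=0$, the function $u=0$ is a solution. The bounds \eqref{eq:height} and \eqref{eq:gradient} are uniform for $0<r\le1$, so the set of $r$ admitting a solution is closed. The linearized equation has zeroth order coefficient $-\tau<0$, and the linearized boundary operator is $(\sin\theta)(w\eta+r\partial_t\vartheta)$. This oblique problem is invertible by the maximum principle, the Hopf lemma, and the Fredholm alternative. So the set is also open, and $u_\tau$ exists.

By \eqref{eq:height} and \eqref{eq:gradient}, the functions $e^{Ku_\tau}$ are uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly, and we write its limit as $e^{Ku}$. On compact subsets of $\Gamma$, the functions $u_\tau$ are eventually bounded in $C^1$, so they converge smoothly. Finally, the sets $\{u\ge t\}$, $t\in\R$, are compact and $|du|_{\bar g}\le1$. This proves completeness.
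\end{proof}

\section{The obstruction and its consequences}\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
Let $(X,g)$ be a filling, let $\lambda\ge0$ be smooth on $X$, and let $e\in\SSS^m$. If a smooth map $\Phi:S\to\SSS^m$ satisfies
\begin{equation}\label{eq:strict}
 \Sc_g+nm\lambda^2-2m|d\lambda|>0\quad\text{in }X,\qquad
 H_S>D_\Phi+m\lambda\ip\Phi e\quad\text{on }S,
\end{equation}
then $\deg\Phi=0$.
\end{theorem}

\begin{proof}
Suppose that $\deg\Phi\ne0$, and put $k=\lambda g$. The first inequality in \eqref{eq:strict} says that $\mu>|J|$.

\medskip\noindent\textbf{Step 1: Preparing the polar angle.}
After moving $e$ slightly, we may assume that $\pm e$ are regular values. Then $E_\pm=\Phi^{-1}(\pm e)$ are finite and nonempty. Outside $E=E_+\cup E_-$, write $\Phi=(\cos\theta_1)e+(\sin\theta_1)G$.

As in \cite[Lemma 2.1]{JW}, choose a smooth nondecreasing function $\alpha:[0,\pi]\to[0,\pi]$ which vanishes near $0$, is convex on $[0,\frac\pi2]$, and satisfies $\alpha(\pi-t)=\pi-\alpha(t)$, with $\sup\alpha'$ close to $1$. Then $\sin\alpha(t)\le\sin t$, and $\alpha$ is uniformly close to the identity. The function $\theta_0=\alpha(\theta_1)$ is smooth on $S$. It equals $0$ near $E_+$ and $\pi$ near $E_-$. By Lemma \ref{lem:trace}(ii) and \eqref{eq:strict}, there is $\delta>0$ such that
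\begin{equation}\label{eq:margin}
 H_S-m\lambda\cos\theta_0-|d\theta_0(Y)|-(\sin\theta_0)\|dG\,C_Y\|_{\tr}\ge3\delta
\end{equation}
for all $Y\in TS$ with $|Y|\le1$. The last term on the left is understood to be zero on $E$.

\medskip\noindent\textbf{Step 2: Barriers at the poles.}
At $y\in E_\pm$ we have $H_S>\pm m\lambda$. Near $y$ put
$$
 \zeta=s+c_1\,d_S(\pi_S(\cdot),y)^2,
$$
where $\pi_S$ is the nearest point projection to $S$. At $y$ we have $\diver N_\zeta=H_S-2mc_1$. Choose $c_1>0$ and then $c>0$ so small that $\diver N_\zeta>\pm m\lambda$ on $\{\zeta\le c\}$ and $\theta_0$ is constant on $S\cap\{\zeta\le c\}$. By \eqref{eq:barrier}, for large $\Lambda$ the function $\beta_y$ in \eqref{eq:beta} satisfies
\begin{equation}\label{eq:pole1}
 \pm\cJ(\pm\beta_y)\ge c_2>0\quad\text{on }O_y=\{\zeta<c\}.
\end{equation}
On $S\cap O_y$,
$$
 \ip{Z_{\beta_y}}\nu=\bigl(1+|\nabla^S\zeta|^2+(c-\zeta)^2/\Lambda^2\bigr)^{-1/2}.
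$$
This is bounded away from $1$, since $\nabla^S\zeta\ne0$ where $\zeta=c$.

Let $O$ be the union of the sets $\{\beta_y>-1\}$, $y\in E$. It is an open neighborhood of $E$, so $D_G\le C_G$ on $S\setminus O$ for some constant $C_G$. Now choose $\eps\in(0,\pi/2)$ so small that
\begin{equation}\label{eq:pole2}
 \ip{Z_{\beta_y}}\nu<\cos\eps\ \text{ for all }y\in E,\qquad \eps\,(m\max\lambda+C_G)\le\delta.
\end{equation}

\medskip\noindent\textbf{Step 3: The graph separates the poles.}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set
$$
 \theta_\eps=\eps+(1-2\eps/\pi)\theta_0,\qquad
 \vartheta(x,t)=(1-\chi(t))\theta_\eps(x)+\chi(t)(\pi-\eps).
$$
Then \eqref{eq:vartheta} holds, and
\begin{equation}\label{eq:angles}
 \vartheta\ge\theta_\eps,\qquad|\theta_\eps-\theta_0|\le\eps,\qquad|d_x\vartheta(Y)|\le|d\theta_0(Y)|.
\end{equation}
Let $u_\tau$, $u$ and $\Gamma$ be given by Proposition \ref{prop:jang}.

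For $y\in E_+$, the function $u_\tau-\beta_y$ attains its minimum on $O_y$. Suppose that the minimum is negative, so that $u_\tau<0$ at the minimum point. If the point lies on $S$, then $\ip{Z_{u_\tau}}\nu=\cos\eps$ there, contradicting \eqref{eq:touch} and \eqref{eq:pole2}. If it is interior, then $\tau u_\tau\ge c_2$ by \eqref{eq:touch} and \eqref{eq:pole1}, again a contradiction. Hence $u\ge\beta_y$ on $O_y$.

For $y\in E_-$, we have $\ip{Z_{u_\tau}}\nu=-\cos\eps$ on $S\cap O_y$. By \eqref{eq:touch} and \eqref{eq:pole2}, the maximum of $u_\tau+\beta_y$ is attained at an interior point, where $\tau u_\tau\le-c_2$. Thus $u_\tau+\beta_y\le-c_2/\tau$, and $u=-\infty$ on $O_y$.

\medskip\noindent\textbf{Step 4: A map on the boundary of the graph.}
Choose regular values $t_1<t_0<-1$ of $u|_{S\cap\Gamma}$, far enough apart that there is a smooth function $\gamma$ with $|\gamma'|\le\delta$ and
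$$
 \gamma=\pi\ \text{ on }[-\infty,t_1],\qquad 0<\gamma<\pi\ \text{ on }(t_1,t_0),\qquad \gamma=0\ \text{ on }[t_0,\infty).
$$
By Step 3, $\gamma(u)$ is a smooth function on $S$ which equals $0$ near $E_+$ and $\pi$ near $E_-$. So
$$
 \Psi=\cos\gamma(u)\,e+\sin\gamma(u)\,G
$$
is smooth on $S$. Linear interpolation between $\gamma(u)$ and $\theta_1$ gives a homotopy from $\Psi$ to $\Phi$.

We have $\Psi=-e$ outside the compact subset $\{u\ge t_1\}$ of $\Gamma$. Hence $\Psi$ has nonzero degree on the boundary of some component of $\Gamma$. The preimages of $\pm e$ in $\partial\Gamma=S\cap\Gamma$ are $\{u\ge t_0\}$ and $\{u\le t_1\}$. Their components have nonempty interior, because $t_0$ and $t_1$ are regular values.

\medskip\noindent\textbf{Step 5: The curvature inequalities.}
By \eqref{eq:SY},
$$
 \Sc_{\bar g}-2|q|_{\bar g}^2+2\diver_{\bar g}q\ge2\min_X(\mu-|J|)>0\quad\text{on }\Gamma.
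$$
On $\partial\Gamma$, equations \eqref{eq:boundary}, \eqref{eq:Ytheta}, \eqref{eq:margin} and \eqref{eq:angles} give
\begin{equation}\label{eq:graph-margin}
 (\sin\theta)\bigl(\bar H-q(\eta)\bigr)\ge3\delta-\eps m\max\lambda+(\sin\theta_0)\|dG\,C_Y\|_{\tr}.
\end{equation}
Let $\bar D_\Psi$ be the trace norm of $d\Psi$ with respect to $\bar g$. It vanishes unless $t_1<u<t_0$. A point with $t_1<u<t_0$ lies outside $O$ by Step 3, and $\theta=\theta_\eps$ there. At such a point,
$$
 (\sin\theta)\bar D_\Psi\le(\sin\theta_\eps)\bigl(|\gamma'|+\|dG\,C_Y\|_{\tr}\bigr)
 \le\delta+\eps C_G+(\sin\theta_0)\|dG\,C_Y\|_{\tr}.
$$
Together with \eqref{eq:pole2} and \eqref{eq:graph-margin}, this shows that $\bar H-q(\eta)\ge\bar D_\Psi+\delta$ on all of $\partial\Gamma$. We have contradicted Corollary \ref{cor:q}.
\end{proof}

\begin{remark}
The obstruction also applies when $X$ is complete and noncompact, $S$ is compact, and $\Sc_g\ge-nm$. Namely, no smooth $\Phi$ of nonzero degree satisfies $H_S>D_\Phi-m\Phi_n$ on $S$. In particular, the inequality \eqref{eq:JW} holds for such $X$.

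To see this, take a smooth proper function $\sigma\ge0$ with $|d\sigma|\le1$ which vanishes near $S$ \cite[Lemma 2.3]{JW}, and a large regular value $L$. On $\{\sigma\le L\}$ put $\lambda=\coth(L'-\sigma)$, where $L'>L$. Take $e=-e_n$, and extend $\Phi$ by $-e$ on $\{\sigma=L\}$. Since $|d\lambda|\le\lambda^2-1$, the inequalities \eqref{eq:strict} hold when $L'$ is close to $L$. Apply Theorem \ref{thm:obstruction} to each component.
\end{remark}

We need two versions of the obstruction for Lipschitz maps. Fix a filling $(X,g)$ and a Lipschitz map $\Phi:S\to\SSS^m$ of nonzero degree. For a metric $g'$ and a vector $a\in\R^n$, define
$$
 \cS(g',a)=\Sc_{g'}+nm|a|^2,\qquad \cB(g',a)=H_S^{g'}-D_\Phi^{g'}-m\ip\Phi a.
$$

\begin{corollary}\label{cor:Lp}
There is $c_0>0$ with the following property. If $g'$ is smooth and sufficiently $C^2$-close to $g$, $|a|\le2$, and $0<\delta\le1$, then the inequalities
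$$
 \cS(g',a)>\delta\ \text{ on }X,\qquad\|(\delta-\cB(g',a))_+\|_{L^n(S,g)}<c_0\delta
$$
cannot both hold.
\end{corollary}

\begin{proof}
Suppose that both hold. By approximation we may assume that $\Phi$ is smooth. Choose a smooth $f\ge(\delta-\cB(g',a))_+$ with $\|f\|_{L^n}<c_0\delta$. With respect to $g'$, solve
$$
 \Delta\varphi=\varphi,\qquad\frac m{n-2}\,\nu\varphi=f.
$$
Since $n>\dim S$, the maximum principle and Moser iteration give $0\le\varphi\le Cc_0\delta$. Here and below, $C$ depends only on $(X,g)$. We may assume $\varphi\le1$.

Put $\psi=1+\varphi$ and $\tilde g=\psi^{4/(n-2)}g'$. The conformal transformation laws give $\cS(\tilde g,a)\ge\delta-C\varphi$ and
$$
 \psi^{n/(n-2)}\cB(\tilde g,a)\ge\psi\,\cB(g',a)+2f-C\varphi\ge\delta-C\varphi.
$$
For small $c_0$ both quantities are positive. This contradicts Theorem \ref{thm:obstruction}, with $\lambda$ constant and $\lambda e=a$.
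\end{proof}

\begin{corollary}\label{cor:spectral}
For every smooth $\varpi\ge0$ on $X$, there is a nonzero $v\ge0$ in $H^1(X)$ such that
$$
 \int_X\Bigl(|dv|^2+\tfrac12\bigl(\Sc_g+\varpi^2-2|d\varpi|\bigr)v^2\Bigr)+\int_S(H_S-D_\Phi-\varpi)v^2\le0.
$$
\end{corollary}

\begin{proof}
Otherwise the first eigenvalue of this form is positive, and the form is coercive on $H^1$. By the trace embedding into $L^{2n/(n-1)}(S)$, coercivity persists when $\Phi$ is replaced by a smooth approximation. It also persists when the two potentials are then replaced by slightly smaller smooth functions. Writing the first eigenfunction of the resulting form as $\psi=e^{m\varphi}$, we get
$$
 \Sc_g-2\Delta\psi/\psi+\varpi^2-2|d\varpi|>0,\qquad H_S+m\,\nu\varphi>D_\Phi+\varpi.
$$
Let $\tilde g=e^{2\varphi}g$ and $\lambda=e^{-\varphi}\varpi/m$. The second inequality reads $H_S^{\tilde g}>D_\Phi^{\tilde g}+m\lambda$. Moreover,
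\begin{align*}
 e^{2\varphi}\bigl(\Sc_{\tilde g}+nm\lambda^2-2m|d\lambda|_{\tilde g}\bigr)
 \ge{}&\Sc_g-2\Delta\psi/\psi+\varpi^2-2|d\varpi|\\
 &+nm|d\varphi|^2-2\varpi|d\varphi|+\varpi^2/m.
\end{align*}
The last line is nonnegative. Again this contradicts Theorem \ref{thm:obstruction}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Static potentials are the classical obstruction to increasing scalar curvature \cite{FM}. In the Euclidean setting, metric variations followed by Reilly's formula are used in \cite[Section 2.1]{WWXZ}. There the boundary is first shown to be isometric to that of a given model. We have no given model, so we construct the coordinates from Neumann data.

Let $\Sc'(h)$ and $H'(h)$ be the derivatives of $\Sc_{g+th}$ and $H_S^{g+th}$ at $t=0$. The standard variation formulas and integration by parts give, for $V\in C^\infty(X)$,
\begin{equation}\label{eq:green}
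\begin{split}
 \int_XV\Sc'(h)+2\int_SVH'(h)
 ={}&\int_X\ip{\Hess V-(\Delta V)g-V\Ric}h\\
 &-\int_S\ip{VA_S-(\nu V)g_S}h.
\end{split}
\end{equation}

\begin{lemma}\label{lem:multiplier}
Let $\mathfrak m$ be a finite measure on $X$, let $\sigma$ be a finite measure on $S$, and let $\Sigma$ be a finite measure with values in the symmetric $2$-tensors of $S$. Suppose that
$$
 \int_X\Sc'(h)\,d\mathfrak m+\int_SH'(h)\,d\sigma+\int_S\ip h{d\Sigma}=0
$$
for all smooth $h$. Then there is $V\in C^\infty(X)$ with
\begin{equation}\label{eq:static}
 \Hess V=V\bigl(\Ric-m^{-1}\Sc_g\,g\bigr)
\end{equation}
such that $\mathfrak m$, $\sigma$ and $\Sigma$ have the densities $V$, $2V$ and $VA_S-(\nu V)g_S$ with respect to the Riemannian measures.
\end{lemma}

\begin{proof}
In the interior, $\mathfrak m$ is a distributional solution of $\Hess V=(\Delta V)g+V\Ric$. The trace of this equation is $m\Delta V+\Sc_gV=0$. So $\mathfrak m$ has a smooth density $V$ there, which satisfies \eqref{eq:static}. Along the geodesics normal to $S$, this is a linear ODE with smooth coefficients. Hence $V$ extends smoothly to $S$.

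Let $\mathfrak m_S$ be the restriction of $\mathfrak m$ to $S$. Subtracting \eqref{eq:green}, we obtain
$$
 \int_S\Sc'(h)\,d\mathfrak m_S+\int_SH'(h)\,d\sigma_1+\int_S\ip h{d\Sigma_1}=0,
$$
where $\sigma_1$ and $\Sigma_1$ are the differences between $\sigma$, $\Sigma$ and their claimed values. For $h=2\varphi g$,
$$
 \Sc'(h)=-2m\Delta\varphi-2\Sc_g\varphi,\qquad H'(h)=m\,\nu\varphi-H_S\varphi.
$$
Let $\chi$ be any smooth function supported near $S$. The choice $\varphi=\chi s^2$ gives $\mathfrak m_S=0$. Then $\varphi=\chi s$ gives $\sigma_1=0$, and finally $\Sigma_1=0$.
\end{proof}

We treat Theorems \ref{thm:main} and \ref{thm:euclid} together. Let $\kappa=1$ in the first case and $\kappa=0$ in the second, and put $a=-\kappa e_n$. The hypotheses are
$$
 \cS:=\cS(g,a)\ge0,\qquad\cB:=\cB(g,a)\ge0.
$$
At almost every point $y\in S$, write $d\Phi=QB$, where $B=(d\Phi^*d\Phi)^{1/2}$ and $Q:T_yS\to\Phi(y)^\perp$ is a linear isometry. Then $\tr B=D_\Phi$.

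\begin{lemma}\label{lem:potential}
We have $\cS=0$ and $\cB=0$. Moreover, there is a smooth function $V>0$ on $X$ such that
\begin{gather}
 \Hess V=V(\Ric+n\kappa g),\qquad\Delta V=n\kappa V,\label{eq:V1}\\
 \nu V=\ip\Phi aV,\qquad A_S=B+\ip\Phi ag_S,\qquad\int_SV\Phi=na\int_XV.\label{eq:V2}
\end{gather}
\end{lemma}

\begin{proof}
For a smooth symmetric tensor $h$ and $b\in\R^n$, put
$$
 \cS'=\Sc'(h)+2nm\ip ab,\qquad\cB'=H'(h)+\tfrac12\ip Bh-m\ip\Phi b.
$$
Lemma \ref{lem:trace}(i), with $C=(\mathrm{Id}+th|_{TS})^{-1/2}$, gives
$$
 D_\Phi^{g+th}\le D_\Phi-\tfrac t2\ip Bh+O(t^2)
$$
uniformly a.e. Since $\cS,\cB\ge0$, it follows that for fixed $c\in\R$ and small $t>0$,
\begin{equation}\label{eq:first-order}
\begin{split}
 \cS(g+th,a+tb)&\ge t(c\cS+\cS')-O(t^2),\\
 \cB(g+th,a+tb)&\ge t(c\cB+\cB')-O(t^2).
\end{split}
\end{equation}

As $c$, $h$ and $b$ vary, the pairs $(c\cS+\cS',c\cB+\cB')$ form a linear subspace $\mathcal L$ of $C(X)\times L^n(S)$. Let $\mathcal C$ be the set of pairs $(f_1,f_2)$ for which some $\delta>0$ satisfies
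$$
 f_1>\delta,\qquad\|(\delta-f_2)_+\|_{L^n}<c_0\delta.
$$
This is a nonempty open convex cone, stable under the addition of nonnegative pairs. It is disjoint from $\mathcal L$. Indeed, otherwise \eqref{eq:first-order} would contradict Corollary \ref{cor:Lp}, applied with $t\delta$ in place of $\delta$.

By the Hahn--Banach theorem, some continuous functional vanishes on $\mathcal L$ and is positive on $\mathcal C$. It is given by a measure $\mathfrak m\ge0$ and a function $\sigma\ge0$ in $L^{n/(n-1)}(S)$, not both zero. Take $c=0$ and $b=0$, and apply Lemma \ref{lem:multiplier} with $\Sigma=\frac12\sigma B$. We obtain a nonzero solution $V\ge0$ of \eqref{eq:static}, with $\sigma=2V$ and
\begin{equation}\label{eq:VB}
 VA_S-(\nu V)g_S=VB\quad\text{a.e. on }S.
\end{equation}
The strong maximum principle gives $V>0$ in the interior. By \eqref{eq:VB} we have $|\nu V|\le CV$ on $S$, so the Hopf lemma gives $V>0$ there too.

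Varying $c$ gives $\int_XV\cS+2\int_SV\cB=0$. Hence $\cS=0$ and $\cB=0$, and \eqref{eq:static} becomes \eqref{eq:V1}. Since $\tr B=H_S-m\ip\Phi a$, equation \eqref{eq:VB} and its trace give the first two identities in \eqref{eq:V2}. Varying $b$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:euclid}]
Let $V$ be as in Lemma \ref{lem:potential}, and put $\xi=d\log V$. If $\kappa=0$, then $V$ is harmonic with $\nu V=0$, and we normalize it to be $1$.

\medskip\noindent\textbf{Step 1: The coordinate functions.}
For each index $i$ with $a_i=0$, we have $\int_SV\Phi_i=0$ by \eqref{eq:V2}. So there is a solution $x_i\in H^2(X)$ of
$$
 \diver(V^2\nabla x_i)=0\quad\text{in }X,\qquad V\nu x_i=\Phi_i\quad\text{on }S.
$$
If $\kappa=1$, put $x_n=1/V$. For $1\le i\le n$, the one-forms $\omega^i=V\,dx_i$ then satisfy $\omega^i(\nu)=\Phi_i$, and $\xi=\sum_ia_i\omega^i$. Define
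\begin{equation}\label{eq:P}
 P^i=\nabla\omega^i+\omega^i\otimes\xi-a_ig=\Hess(Vx_i)-Vx_i(\Ric+n\kappa g)-a_ig,
\end{equation}
where the first slot of $\nabla\omega^i$ is the direction of differentiation.

Each $P^i$ is symmetric, trace free and divergence free. Indeed, $\diver\Ric=0$ because $\Sc_g$ is constant. If $a_i=0$, the claim follows from $\Delta(Vx_i)=n\kappa Vx_i$ and the formula $\diver\Hess f=d\Delta f+\Ric(\nabla f,\cdot)$. In the remaining case, $P^n=-(\Ric+mg)$.

\medskip\noindent\textbf{Step 2: An integral identity.}
The following computation is a variant of the weighted Reilly formulas of Qiu and Xia \cite{QX} and Li and Xia \cite{LX}. Fix $i$ and write $P=P^i$. On $S$, put $z=\omega^i(\nu)$, and let $\omega^i_S$ be the tangential part of $\omega^i$. Assume for the moment that $x_i$ is smooth up to $S$. By \eqref{eq:P},
$$
 \diver\bigl(VP(\omega^i,\cdot)\bigr)=VP(\omega^i,\xi)+V\ip P{\nabla\omega^i}=V|P|^2.
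$$
For $U\in TS$, equations \eqref{eq:V2} and \eqref{eq:P} give
$$
 P(U,\nu)=Uz-B(U,\omega^i_S).
$$
Taking the trace of \eqref{eq:P} over $TS$ gives
$$
 P(\nu,\nu)=-\tr_SP=-V^{-1}\diver_S(V\omega^i_S)-H_Sz+ma_i.
$$
Integrating over $X$, and then by parts on $S$, we obtain
\begin{equation}\label{eq:reilly}
 \int_XV|P^i|^2=\int_SV\bigl(2\ip{dz}{\omega^i_S}-B(\omega^i_S,\omega^i_S)-H_Sz^2+ma_iz\bigr).
\end{equation}
When $a_i=0$, this computation is valid for arbitrary smooth Neumann data $z$ with $\int_SVz=0$. We can approximate $\Phi_i$ in $H^1(S)$ by such data, and the normalized solutions converge in $H^2(X)$. Thus \eqref{eq:reilly} holds with $z=\Phi_i$ for every $i$.

Regard $\omega=(\omega^1,\dots,\omega^n)$ as a map $TX\to\R^n$, and let $\omega_S$ be its restriction to $TS$. Sum \eqref{eq:reilly} over $i$. Since $|\Phi|=1$ and $H_S-m\ip\Phi a=\tr B$,
\begin{align*}
 \sum_i\int_XV|P^i|^2&=\int_SV\bigl(2\ip{QB}{\omega_S}-\ip{\omega_SB}{\omega_S}-\tr B\bigr)\\
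 &=-\int_SV\bigl|(\omega_S-Q)B^{1/2}\bigr|^2.
\end{align*}
Both sides must vanish. Hence $P^i=0$, which by \eqref{eq:P} makes $x_i$ smooth up to $S$. Also $\omega_S=Q$ almost everywhere on the set where $B$ is invertible.

\medskip\noindent\textbf{Step 3: The metric.}
Since $\deg\Phi\ne0$, the set where $B$ is invertible has positive measure. As $\omega(\nu)=\Phi$, there is a point of $S$ at which $\omega$ is a linear isometry.

Put $M_{ij}=\ip{\omega^i}{\omega^j}-\delta_{ij}$. From $\nabla\omega^i=a_ig-\omega^i\otimes\xi$ and $\xi=\sum_la_l\omega^l$, we get
$$
 dM_{ij}=-(Ma)_j\,\omega^i-(Ma)_i\,\omega^j.
$$
This system is linear and homogeneous, and $M$ vanishes at one point. So $M=0$ on $X$. In other words, $g=V^2\sum_idx_i^2$. Therefore $I=(x_1,\dots,x_n)$ is a local isometry into $\HH^n$ if $\kappa=1$, and into $\R^n$ if $\kappa=0$.

\medskip\noindent\textbf{Step 4: The image.}
For the flat metric $V^{-2}g=I^*|dx|^2$, the shape operator of $S$ is $VA_S-(\nu V)\mathrm{Id}=VB\ge0$. So every point of $X$ has a neighborhood which $I$ maps diffeomorphically onto a convex set.

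Any two points of $X$ are joined by a shortest path for the flat metric. Its image under $I$ is locally straight, hence a segment of the same length. It follows that $I$ is injective and that $\Omega=I(X)$ is convex. The Euclidean outward unit normal of $\Omega$ is $V\,dI(\nu)=\omega(\nu)=\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
The map $\Phi=\nn_\Omega\circ F$ has nonzero degree. By \eqref{eq:model},
$$
 H_S\ge H_{\partial\Omega}\circ F=D_{\nn_\Omega}\circ F-m\Phi_n\ge D_\Phi-m\Phi_n.
$$
Theorem \ref{thm:main} identifies $X$ with a parabolically convex domain $\Omega'$ and $\Phi$ with $\nn_{\Omega'}$. By \eqref{eq:model} for $\Omega'$, both inequalities are equalities.

Suppose that $\Omega$ is strictly parabolically convex. Then $F=\nn_\Omega^{-1}\circ\nn_{\Omega'}$ is smooth, and $B_\Omega=(d\nn_\Omega^*d\nn_\Omega)^{1/2}$ is positive definite. We have just shown that $\|B_\Omega\,dF\|_{\tr}=\tr B_\Omega$. By Lemma \ref{lem:trace}(i),
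$$
 \tr\bigl(B_\Omega(\mathrm{Id}-dF\,dF^*)\bigr)\le0.
$$
Since $dF$ is a contraction, it must be an isometry. Both boundaries are spheres of dimension at least two, so $F$ is a global isometry. It carries $B_{\Omega'}$ to $B_\Omega$, and by \eqref{eq:shape} it preserves the second fundamental forms. By Bonnet's theorem, $F$ is the restriction of an isometry of $\HH^n$, which maps $\Omega'$ onto $\Omega$.

Finally, suppose that $A_{\partial\Omega}\ge\mathrm{Id}$. At a point $y\in\partial\Omega$ farthest from a fixed point we have $A_{\partial\Omega}>\mathrm{Id}$. Move $\Omega$ by an isometry so that $\nn(y)=-e_n$. By \eqref{eq:shape}, $A^{\rm euc}_{\partial\Omega}\ge0$, with strict inequality at $y$ and wherever $\nn\ne-e_n$. Thus $\Omega$ is convex, and its face $\{\nn=-e_n\}$ consists of $y$ alone. So $\Omega$ is strictly parabolically convex, and the preceding case applies.
\end{proof}

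\begin{proof}[Proof of Proposition \ref{prop:fail}]
In the Klein model centered at $o$, let
$$
 \Omega_\eps=\Bigl\{y:\ \sum_iy_i^4+\eps|y|^2\le\frac1{2n}\Bigr\},\qquad V_o=\cosh d(o,\cdot).
$$
In this model, the Euclidean and hyperbolic second fundamental forms differ by a positive factor. So $\Omega_\eps$ is geodesically convex, with $A_{\partial\Omega_\eps}>0$ for $\eps>0$. For $\eps=0$, the second fundamental form vanishes at the points on the coordinate axes, while $\nu V_o>0$ there. Fix $\eps>0$ so small that, for $\Omega=\Omega_\eps$ and $S=\partial\Omega$, the tensor $V_oA_S-(\nu V_o)g_S$ has a negative eigenvalue somewhere.

It suffices to find $h$ such that $\Sc'(h)$, $H'(h)$ and $h|_{TS}$ are all positive, since then $g_{\HH^n}+th$ works for small $t>0$. Suppose that there is no such $h$. Apply the Hahn--Banach theorem to the open cone of positive continuous triples. We obtain nonnegative measures $\mathfrak m,\sigma,\Sigma$, not all zero, as in Lemma \ref{lem:multiplier}. Hence there is a nonzero $V\ge0$ with
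$$
 \Hess V=Vg_{\HH^n},\qquad VA_S-(\nu V)g_S\ge0.
$$
In the hyperboloid model, $V$ is the restriction of a linear function. The reflection in $o$ preserves $\Omega$, and the sum of $V$ and its reflection is a positive multiple of $V_o$. Thus $V_oA_S-(\nu V_o)g_S\ge0$, a contradiction.
\end{proof}

\section{Initial data sets}\label{sec:ids}

\begin{proof}[Proof of Theorem \ref{thm:ids}]
\textbf{Step 1: The regularized graphs.}
Since $H_S>|\tr_Sk|$, for small $\tau>0$ there is a smooth solution $u=u_\tau$ of
$$
 \cJ(u)=\tau u\quad\text{in }X,\qquad u=0\quad\text{on }S;
$$
see \cite[Lemma 2.2]{Eichmair} and \cite[Appendix A]{EM}. Take $\zeta=s$ in \eqref{eq:beta}, with $c$ small and $\Lambda$ large. Then $\pm\cJ(\pm\beta)>0$ by \eqref{eq:barrier}, and \eqref{eq:touch} gives $|u|\le-\beta$ near $S$. Hence
\begin{equation}\label{eq:WS}
 W\le C\quad\text{on }S.
\end{equation}
All constants in this proof are independent of $\tau$.

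On $S$ we have $Y=0$, $\Theta=0$ and $\bar g|_{TS}=g_S$. So \eqref{eq:boundary} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dirichlet}
 \bar H-q(\eta)=\frac{H_S-(\cos\theta)\tr_Sk}{\sin\theta}\ge\mathcal H\ge D_\Phi.
\end{equation}

In \eqref{eq:SY} we have $\Theta=\tau u$ and $Z\Theta\ge0$, so the only term without a sign is $2\tau u\tr_gk$. Following Chow \cite[Lemma 2.2]{Chow2}, we absorb it with an auxiliary function. Choose $L\ge1$ with $L^2-L\ge2\max|\tr_gk|$, and put
$$
 \varpi=L\tau^{1/3}(1+\tau^{2/3}u^2)^{1/4}.
$$
Since $|du|_{\bar g}\le1$, we have $2|d\varpi|_{\bar g}\le L\tau^{2/3}$. Therefore
$$
 \varpi^2-2|d\varpi|_{\bar g}\ge(L^2-L)\tau^{2/3}(1+\tau^{2/3}u^2)^{1/2}\ge2\tau|u\tr_gk|.
$$
Apply Corollary \ref{cor:spectral} to $(X,\bar g)$, insert \eqref{eq:SY}, integrate by parts, and use \eqref{eq:dirichlet}. We obtain a nonzero $v=v_\tau\ge0$ with
$$
 \int_X\Bigl(|dv+vq|_{\bar g}^2+\tfrac12|A-k|_{\bar g}^2v^2\Bigr)d\mathrm{vol}_{\bar g}\le L\tau^{1/3}\int_Sv^2.
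$$
From now on, unmarked norms and function spaces refer to $g$. Since $d\mathrm{vol}_{\bar g}\ge d\mathrm{vol}_g$, the function $\mathcal R=|dv+vq|_{\bar g}+v|A-k|_{\bar g}$ satisfies
\begin{equation}\label{eq:R}
 \|\mathcal R\|_{L^2(X)}^2\le C\tau^{1/3}\|v\|_{L^2(S)}^2.
\end{equation}

\medskip\noindent\textbf{Step 2: Compactness.}
Set
$$
 z_3=vW^{-3},\qquad z_4=vW^{-4},\qquad\sigma=z_4\,du,
$$
so that $z_3^2=z_4^2+|\sigma|^2$. Normalize $v$ by $\|z_3\|_{L^2(X)}=1$. We have
$$
 d\log W=q+k(Z,\cdot),\qquad|dv+vq|\le W\mathcal R,\qquad v|q|\le v|A-k|\le W^2\mathcal R.
$$
It follows that, for $j=3,4$,
\begin{equation}\label{eq:dz}
 |dz_j|=\bigl|W^{-j}\bigl(dv+vq-(j+1)vq\bigr)-jz_jk(Z,\cdot)\bigr|\le CW^{2-j}\mathcal R+Cz_j.
\end{equation}
Since $\nabla\sigma=dz_4\otimes du+z_3A$, we also have
\begin{equation}\label{eq:dsigma}
 |\nabla\sigma|\le C(\mathcal R+z_3),\qquad
 |z_4\nabla\sigma-dz_4\otimes\sigma-z_3z_4k|\le z_4\mathcal R.
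\end{equation}
By \eqref{eq:WS}, \eqref{eq:R}, \eqref{eq:dz} and the trace inequality,
$$
 \|\mathcal R\|_{L^2}^2\le C\tau^{1/3}\|z_3\|_{H^1}^2\le C\tau^{1/3}\bigl(1+\|\mathcal R\|_{L^2}^2\bigr).
$$
Thus $\mathcal R\to0$ in $L^2$, and $z_3,z_4,\sigma$ are bounded in $H^1$. Along a sequence $\tau\to0$, they converge to limits $\hat z_3,\hat z_4,\hat\sigma$, weakly in $H^1$ and strongly in $L^2(X)$ and $L^2(S)$.

By \eqref{eq:dz}, $|d\hat z_j|\le C\hat z_j$. So $\log(\hat z_j+t)$ is $C$-Lipschitz for every $t>0$. Hence each $\hat z_j$ is either identically zero, or positive and Lipschitz. The normalization gives $\hat z_3>0$. By \eqref{eq:WS} we have $\hat z_4\ge\hat z_3/C$ on $S$, so $\hat z_4>0$ as well.

Put $\alpha=\hat\sigma/\hat z_4$. Passing to the limit in \eqref{eq:dsigma} and in $\sigma|_{TS}=0$ yields
\begin{equation}\label{eq:alpha}
 \nabla\alpha=\frac{\hat z_3}{\hat z_4}\,k=\sqrt{1+|\alpha|^2}\,k,\qquad\alpha|_{TS}=0.
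\end{equation}
Bootstrapping shows that $\alpha$ is smooth up to $S$. It is closed, because $k$ is symmetric.

\medskip\noindent\textbf{Step 3: The embedding.}
The local primitives of $\alpha$ satisfy $A=k$, so $q=0$ and $\Theta=0$. They are locally constant on $S$. By \eqref{eq:SY} and the computation in \eqref{eq:dirichlet}, the metric $\hat g=g+\alpha\otimes\alpha$ satisfies $\Sc_{\hat g}\ge0$ and $H_S^{\hat g}\ge D_\Phi$. It induces $g_S$ on $S$.

Theorem \ref{thm:euclid} gives an isometry $I$ from $(X,\hat g)$ onto a convex domain $\Omega\subset\R^n$, with $\Phi=\nn_\Omega\circ I|_S$. In particular, $X$ is simply connected and $S$ is connected. Hence $\alpha=du$ for a function $u$ which vanishes on $S$.

The embedding $(u,I):X\to\R^{1,n}$ induces the metric $\hat g-du^2=g$. Its second fundamental form with respect to the future unit normal is $\Hess_gu/\sqrt{1+|du|^2}$, which equals $k$ by \eqref{eq:alpha}. This proves the first assertion.

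For any such embedding, $\mathcal H$ is the length of the mean curvature vector of $\{0\}\times\partial\Omega$. So $\mathcal H$ equals the Euclidean mean curvature of $\partial\Omega$. Now let $r=\rad(S,g_S)$, and suppose that $\mathcal H\ge m/r$. There is a $(1/r)$-Lipschitz map $\Phi:S\to\SSS^m$ of nonzero degree, and the first assertion applies to it. The principal curvatures of $\partial\Omega$ are then at most $1/r$, and their sum is at least $m/r$. So $\Omega$ is a ball of radius $r$, and $\mathcal H=m/r$. Conversely, a round sphere of radius $r$ has hyperspherical radius $r$, by comparison of volumes. This proves \eqref{eq:ids-radius} and its equality case.
\end{proof}

\end{document}
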